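# Planar 3-Center with Outliers in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Euclidean $(p,k)$-center problem asks for $p$ congruent disks of minimum radius that cover all but $k$ of $n$ points in the plane. Near-linear algorithms were known only for $p\le 2$, even when $k=0$. We give a deterministic exact algorithm for $p=3$ that runs in $n(k\log n)^{O(1)}\log^2U$ time on points with integer coordinates of magnitude at most $U$. Without outliers the time is $n\log^{O(1)}n\,\log^2U$. We also prove that the planar 4-center problem is 3SUM-hard for polynomially bounded coordinates. So for such inputs, three is the largest number of disks that admits a near-linear algorithm, unless 3SUM has one.

## 1 Introduction

Given a set $P$ of $n$ points in $\mathbb R^2$ and integers $p\ge1$ and $k\ge0$, the Euclidean *$(p,k)$-center problem* is to find $p$ congruent disks of minimum radius that leave at most $k$ points uncovered. The case $k=0$ is the $p$-center problem. Agarwal and Phillips [AP08] set the goal of a running time of the form $n(k\log n)^{O(1)}$ and attained it for $p=2$. We ask for which $p$ this goal can be attained.

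***Related work.*** The planar $p$-center problem can be solved in $n^{O(\sqrt p)}$ time [HLC93]. Sharir [Sha97] gave the first near-linear algorithm for $p=2$. Improvements by Eppstein [Epp97], Chan [Cha99] and others led to an optimal $O(n\log n)$ bound [COWX24]. Agarwal and Phillips [AP08] solved the $(2,k)$-center problem in $O(nk^7\log^3n)$ expected time.

Much less is known for three disks. Blank et al. [BBC+26] list $O(n^5\log n)$ as the best known bound. For a fixed radius, one gets $O(n^3\log n)$ by trying $O(n^2)$ positions of one disk and solving a 2-center problem for each. Blank et al. prove that the planar 6-center problem is 3SUM-hard, and ask whether the 3-center problem has a conditional lower bound of $n^{1+\varepsilon}$ (their Question 4). The hypothesis that 3SUM needs essentially quadratic time has since been refuted [AV26], but the best known exponent is still above $1.9$.

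***Our results.*** We solve the $(3,k)$-center problem exactly in $\tilde O(n\log^2U)$ deterministic time when $P\subseteq\{-U,\dots,U\}^2$ (Theorem 6.2). Throughout, $\tilde O$ hides a factor $((k+2)\log n)^{O(1)}$. This answers the question of Blank et al. negatively for coordinates with $n^{o(1)}$ bits. We also lower their hardness threshold from six disks to four (Theorem 7.1).

We count operations of a real RAM. Integrality is used only in choosing the radii and length scales that we try. We do not obtain a bound independent of $U$, and we have not optimized the exponents of $k$ and $\log n$.

The algorithm confines two of the disks to one-parameter families, which we call *tracks* (Section 2). It then searches the quadratically many pairs of positions without listing them (Section 3). Sections 4–6 show that every solution can be reached in this way.

Two ideas come from the 2-center algorithms [Sha97, Epp97, AP08]: sliding a center along an intersection of disks, and sorting the points around a point common to the disks. Our samples are a standard deterministic substitute for Clarkson–Shor sampling [CS89]. The reduction in Section 7 follows [BBC+26] in encoding numbers by rows of points and holding disks in place by anchor points.

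## 2 Unit Disks and Tracks

Until the end of Section 6 the radius is $1$. Let $D(x)$ be the closed unit disk centered at $x$, and let $I(X)=\bigcap_{p\in X}D(p)$. A position $x$ *covers* $p$ if $p\in D(x)$, and *misses* $p$ otherwise. A *solution* is a triple of unit disks that leaves at most $k$ points, its *outliers*, uncovered. We assume that no three points of $P$ lie on a unit circle and no two are at distance $2$.

Counts of missed points are truncated at $k+1$. To *guess* an object is to try all possibilities for it. Runs based on wrong guesses are stopped at the time bound, and every output is verified.

***Samples.*** Number the points $1,\dots,n$. Let $W,O$ be disjoint sets with $|W|\le2$ and $|O|\le k$. The differences between elements of $W$ and elements of $O$ have at most $2k\log_2n$ prime factors in total. Hence one of the first $2k\lceil\log_2n\rceil+1$ primes divides none of them. Taking all unions of at most two residue classes modulo each of these primes gives the following.

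**Lemma 2.1.** *In $\tilde O(n)$ time we can build a family $\mathcal R$ of $\tilde O(1)$ subsets of $P$ such that, for all disjoint $W,O\subseteq P$ with $|W|\le2$ and $|O|\le k$, some $R\in\mathcal R$ contains $W$ and avoids $O$.*

***Range queries.*** Suppose each point carries $O(1)$ numerical keys. A *range* is a subset specified by $O(1)$ comparisons on the keys. A range tree writes a range as a disjoint union of polylogarithmically many canonical subsets $Y$, and we store $I(Y)$ for each of them. We do the same for every $R\in\mathcal R$. After $\tilde O(n)$ preprocessing, the following queries on a range $X$ take $\tilde O(1)$ time.

* **(Q1)** Given $x$, report the $k+1$ points of $X$ missed by $x$ that have the largest value of a given key, or all of them if there are fewer.
* **(Q2)** Find a lowest point of $I(X)$, possibly intersected with one more disk or a rectangle.
* **(Q3)** Find the arc $\partial D(p)\cap I(X)$ and the points that define its endpoints.
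* **(Q4)** Compute $\operatorname{cost}(X)$, the least number of points of $X$ missed by one unit disk, and a disk attaining it.

The first three are standard searches in intersections of unit disks; see [Rei88, HS91, Cha99]. For (Q4), suppose an optimal disk misses the set $O$, with $|O|\le k$. The lowest point of $I(X\setminus O)$ is determined by at most two points, so it is the lowest point of $I(R\cap X)$ for some $R\in\mathcal R$. We test these candidates with (Q1).

***Tracks.*** A *track* is a sequence $S=(S_1,S_2,\dots)$ of $O(n)$ subsets of $P$ such that, for each $p$, the indices $s$ with $p\in S_s$ form an interval. We store only these intervals and use their endpoints as keys. The track has *loss* $j$ if each $S_s$ comes with a unit disk that misses at most $j$ of its points.

A point $p\notin S_s$ is *ahead* at $s$ if its interval is empty or begins after $s$. Otherwise it is *behind*. Two uses of (Q1), for the latest starting and the earliest ending intervals, answer one more query.

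* **(Q5)** Given $x$, compute the number of points of $X\setminus S_s$ missed by $x$, as a step function of $s$ with $O(k+1)$ steps.

***Sliding a disk.*** Let $\Delta$ be a rectangle or a disk, let $Q,F\subseteq P$ be disjoint, and let $d$ be a direction with
$$\langle p-x,d\rangle>0\qquad\text{for all }p\in F,\ x\in\Delta. \tag{1}$$
Moving a center within $\Delta$ in direction $d$ never loses a point of $F$. For $R\in\mathcal R$, let $\Phi=\Delta\cap I(R\cap Q)$. The *front* of $\Phi$ consists of the points of $\Phi$ that cannot move in direction $d$ within $\Phi$.

Each $p\in F$ is covered along an interval of the front. Indeed, if two front points cover $p$, then so does every point of the segment between them. The front between them is reached from this segment by moving in direction $d$.

A unit circle crosses $\partial\Phi$ only $O(1)$ times, so the front has $O(n)$ combinatorially distinct positions $x$. Keep those that miss at most $j$ points of $Q$. The sets $Q\cup(F\cap D(x))$ then form a track $S(R,j)$ of loss $j$.

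Now let $a\in\Delta$ miss $j\le k$ points of $Q$. Move it in direction $d$ until it is about to leave $\Delta$ or to lose a point $q\in Q$. Choose $R$ that contains $q$, if there is one, and avoids the points of $Q$ missed by $a$. The final position lies on the front of $\Phi$. This proves:

**Lemma 2.2.** *Under (1), all tracks $S(R,j)$ can be built in $\tilde O(n)$ time. If $a\in\Delta$ misses $j\le k$ points of $Q$, then for some $R$, a set of $S(R,j)$ contains $Q\cup(F\cap D(a))$.*

***Edgelets.*** Let $S$ be a track of length at most $m$ and $X$ a set of at most $m$ points. Let $Z$ be a preprocessed range disjoint from $X$. Write $\lambda_s(x)$ for the number of points of $(X\setminus S_s)\cup Z$ missed by $x$. The following construction is a time-dependent analogue of the edgelets of [AP08].

Build a segment tree on the indices, and store each $p\in X$ at the $O(\log m)$ nodes that represent the complement of its interval. Put $Z$ at an extra node above the root. Let $X_w$ be the set stored at node $w$. For every node $u$ of the segment tree, every $p\in X_u$, every ancestor $w$ of $u$ (including $u$ and the extra node), and every $R\in\mathcal R$, compute the endpoints of $\partial D(p)\cap I(R\cap X_w)$. *Mark* each endpoint on both circles through it. There are $\tilde O(m)$ marks. They cut the circles $\partial D(p)$, $p\in X$, into open arcs called *edgelets*.

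Suppose $x$ lies on the circles of $p\in X\setminus S_s$ and $q\in(X\setminus S_s)\cup Z$, and $\lambda_s(x)\le k$. Both points are stored on the path to leaf $s$. Exchanging them if necessary, assume that the node $w$ of $q$ is an ancestor of the node of $p$. Some $R$ contains $q$ and no point of $X_w$ missed by $x$. Hence $x$ is marked. We obtain:

**Lemma 2.3.** *The edgelets can be built in $\tilde O(m)$ time. If $p\in X\setminus S_s$, then every crossing $x$ of $\partial D(p)$ with the circle of a point of $(X\setminus S_s)\cup Z$ that has $\lambda_s(x)\le k$ is marked. Consequently $\lambda_s$ is constant on each edgelet of $\partial D(p)$, and so is the set of missed points when $\lambda_s\le k$.*

## 3 Searching Tracks

A *completion* of tracks $S,T$ is a triple $(s,t,x)$ such that $x$ misses at most $k$ points of $P\setminus(S_s\cup T_t)$. In applications we first subtract the losses of the tracks from $k$, so that a completion yields a solution.

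***Disjoint tracks.*** Suppose no point occurs in both tracks. Let $X_1$ consist of the points in some but not all sets of $S$, and define $X_2$ likewise for $T$. Let $Z$ consist of the points in neither track. Assume that $Z$ is a preprocessed range, and let $m$ bound $|X_1|$, $|X_2|$ and both lengths.

Apply Lemma 2.3 to $(S,X_1,Z)$ and to $(T,X_2,\emptyset)$, and call the counts $\lambda_s$ and $\mu_t$. We want $\lambda_s(x)+\mu_t(x)\le k$. For a given $x$, (Q5) finds the best $s$ and $t$.

Consider a completion, and let $G$ be the set of remaining points that $x$ covers. If $G$ is empty, any $x$ will do. Otherwise move $x$ to the lowest point of $I(G)$, which is determined by one or two points. There are three cases.

1. At most one of these points, $p$, lies outside $Z$. Then $x$ is the lowest point of $I(R\cap Z)$ or of $I(R\cap Z)\cap D(p)$ for some $R$. We test these $\tilde O(m)$ candidates.
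2. Both lie in $X_1$, or both lie in $X_2$. Then $x$ is a mark. We test all marks.
3. One lies in $X_1$ and one in $X_2$. Then $x$ lies on an edgelet of each kind.

In the last case, guess $j=\lambda_s(x)$, and guess whether each of the two points is ahead or behind. Reversing tracks, assume both are ahead. Color an edgelet of $p\in X_1$ red if it has $\lambda_s\le j$ for some $s$ at which $p$ is ahead. Define blue edgelets in the same way from $X_2$, $\mu_t$ and $k-j$. Any point on both a red and a blue edgelet gives a completion.

Red edgelets are pairwise disjoint. Suppose that two of them, with witnesses $s\le s'$, met. Both of their points would be ahead at $s$, so the crossing would be marked. Blue edgelets are disjoint for the same reason. A plane sweep that stops at the first crossing therefore finds a red–blue crossing, if there is one, in $\tilde O(m)$ time.

**Lemma 3.1.** *For disjoint tracks as above, a completion can be found in $\tilde O(m)$ time if one exists.*

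***Three tracks.*** Given tracks $S,T,V$, we want indices with $|P\setminus(S_s\cup T_t\cup V_i)|\le k$. For fixed $(s,t)$, the set $P\setminus(S_s\cup T_t)$ is a range. Its $k+1$ latest starting and $k+1$ earliest ending $V$-intervals determine the best $i$. It therefore suffices to list few candidate pairs $(s,t)$. We list all pairs with $s=1$ or $t=1$.

Take a feasible triple minimizing $s+t$, and suppose $s,t>1$. By minimality, some $p\notin T_t\cup V_i$ has an $S$-interval starting at $s$, and some $q\notin S_s\cup V_i$ has a $T$-interval starting at $t$.

In the segment tree for $V$, built as before, both points are stored on the path to leaf $i$. By symmetry, assume that the node $w$ of $q$ is an ancestor of the node of $p$. At most $k$ points of $X_w\setminus S_s$ have $T$-intervals starting after $t$, since all such points are uncovered. Thus $t$ is one of the $k+1$ largest distinct starting indices in the range $X_w\setminus S_s$. Since $p$ determines $s$, each of the $O(n\log^2n)$ choices of $(p,w)$ contributes at most $k+1$ candidates.

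**Lemma 3.2.** *Given three tracks, in $\tilde O(n)$ time we can find one set from each that together omit at most $k$ points, if such sets exist.*

***Covering a grid.*** Consider an $N\times N$ grid with columns $s$ and rows $t$. A *down-set* is a set of cells closed under decreasing either coordinate. We are given $N$ *shapes*, each the intersection of a known rectangle with an implicit down-set. The *base* of a shape is the bottom row of its rectangle. Given a cell and an interval of rows, an oracle counts, up to $k+1$, the shapes that contain the cell and have their base in the interval. We want a cell that lies in at most $k$ shapes.

Build a balanced tree on the rows. For a node $v$, let $d_v(s,t)$ count the shapes based in the rows of $v$ that contain $(s,t)$. For $j\le k$, let $h_v^j(s)$ be the highest row $t$ of $v$ with $d_v(s,t)\le j$, or $-\infty$ if there is none.

Divide the columns into *epochs* of $v$ by starting a new epoch at the left side of each rectangle based in $v$. Within an epoch, $d_v$ is nonincreasing in $s$, so $h_v^j$ is nondecreasing. The same holds for the children of $v$.

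Let $u$ be the lower child and $w$ the upper child. On the rows of $u$ we have $d_v=d_u$. On the rows of $w$ we have $d_v=d_u+d_w$, and there $d_u$ is nonincreasing in $t$. So if $h_v^j(s)$ is a row of $w$, it equals $h_w^i(s)$ for some $i\le j$. Consider the condition
$$h_w^i(s)>-\infty\quad\text{and}\quad d_u\big(s,h_w^i(s)\big)\le j-i. \tag{2}$$
Then $h_v^j(s)=h_w^i(s)$ for the largest $i$ satisfying (2), and $h_v^j(s)=h_u^j(s)$ if no $i$ does.

By the monotonicity just noted, (2) holds on a suffix of each epoch of $v$. Working bottom-up, we find and store these suffixes by binary search, for all $i\le j\le k$. A value $h_v^j(s)$ is then evaluated by following one path down the tree and calling the oracle at the leaf. There are $O(N\log N)$ epochs in total. Finally we evaluate $h^k_{\rm root}(s)$ for every $s$.

**Lemma 3.3.** *A cell in at most $k$ shapes, if one exists, can be found with $\tilde O(N)$ time and oracle calls.*

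***Overlapping tracks.*** Let $\Delta$ be an axis-parallel rectangle and let $0<\theta<\pi/8$. Call $p$ *critical* if $\partial D(p)$ meets $\Delta$. Every other point is covered from all of $\Delta$ or from none of it. The *elevation* of a vector is its signed angle above the horizontal, in $[-\pi/2,\pi/2]$. We assume the following.

* **(H1)** For each critical $p$, the direction of $p-x$ varies by less than $\theta/2$ over $x\in\Delta$.
* **(H2)** Each critical point $p$ that occurs in $S$ or $T$ is of one of three kinds, for all $x\in\Delta$:
  * *left*: $p$ does not occur in $T$, and $p-x$ is within angle $\theta/2$ of $(-1,0)$;
  * *right*: $p$ does not occur in $S$, and $p-x$ is within angle $\theta/2$ of $(1,0)$;
  * *low*: $p-x$ has elevation less than $-2\theta$.
* **(H3)** There is a completion $(s,t,x_0)$ with $x_0$ interior to $\Delta$, such that the vertical double cone of half-angle $\theta$ at $x_0$ avoids the vertical sides of $\Delta$.

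**Lemma 3.4.** *Under (H1)–(H3), a completion can be found in $\tilde O(n)$ time.*

*Proof.* Call a critical point *private* if it occurs in neither track. A private point $p$ is *high* if $p-x$ has elevation at least $\theta$ for some $x\in\Delta$. By (H1), its elevation then exceeds $\theta/2$ for all $x\in\Delta$.

Let $G$ be the set of critical points outside $S_s\cup T_t$ covered by $x_0$. Let $x^*$ be a lowest point of $\Delta\cap I(G)$. Then $(s,t,x^*)$ is a completion.

*Case 1: $x^*$ lies on the bottom side of $\Delta$ or on the circle of a high point.* Let $Y$ be the set of high points. For some $R$, the point $x^*$ lies on the lower boundary of $\Delta\cap I(R\cap Y)$. The tangents of this curve make an angle greater than $\theta/2$ with the vertical. The distance to a left or right point is therefore monotone along it. Low points satisfy (1) with $d=(0,-1)$. So every point that is not private is covered along an interval of the curve.

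Guess the number $j$ of private points missed by $x^*$. For each position on the curve that misses at most $j$ private points, form the set of all private points and all other points covered from that position. These sets are a third track, of loss $j$, and Lemma 3.2 finishes this case.

*Case 2: otherwise.* The point $x^*$ is determined by two constraints, each a disk or a vertical side, whose inward normals have $(0,1)$ in their positive cone. Both normals have elevation less than $\theta$, and their elevations have positive sum. Hence one is within $\theta$ of $(-1,0)$ and the other is within $\theta$ of $(1,0)$.

It follows that $x_0$ lies in the upward cone of half-angle $\theta$ at $x^*$. By (H3), $x^*$ is interior to $\Delta$. It is therefore the lowest point of $D(p_1)\cap D(p_2)$, where $p_1$ is left or private and $p_2$ is right or private. Reversing tracks, assume that $p_1$ is ahead at $s$ and $p_2$ is ahead at $t$. Guess $R$ that contains $p_1,p_2$ and avoids the points that the completion leaves uncovered.

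Let $X_1$ consist of the left points and the private points whose direction is within $\theta$ of $(-1,0)$ somewhere in $\Delta$. Define $X_2$ symmetrically. For arbitrary indices $s,t$, let $Y_1(s)$ be the points of $R\cap X_1$ ahead at $s$, and $Y_2(t)$ the points of $R\cap X_2$ ahead at $t$. Put
$$\Pi(s,t)=\Delta\cap I\big(Y_1(s)\cup Y_2(t)\big).$$
This region grows with $s$ and $t$. Let $x(s,t)$ be a lowest point of it, and call $(s,t)$ *proper* if $x(s,t)$ exists and is interior to $\Delta$. The pair of our completion is proper, with $x(s,t)=x^*$. For a proper pair, $x(s,t)$ lies on exactly one circle from $Y_1(s)$ and one from $Y_2(t)$.

We now represent the points missed by $x(s,t)$ as shapes, in three groups.

*Left and private points outside $X_2$.* Apply Lemma 2.3 to these points and the track $S$, and cut the edgelets further at $\partial\Delta$. Let $\gamma$ be an edgelet of some $p\in R\cap X_1$ in the interior of $\Delta$. The three conditions $p\in Y_1(s)$, $x(s,t)\in\gamma$ and $\lambda_s(\gamma)\le k$ hold together exactly when

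1. $p\in Y_1(s)$, $\lambda_s(\gamma)\le k$ and $\gamma\subseteq I(Y_1(s))$; and
2. the part of the right half of $\partial D(p)$ inside $I(Y_2(t))$ has its lower endpoint in $\gamma$.

The first condition involves only $s$. By Lemma 2.3 it can be tested at one point of $\gamma$. By (Q5) it holds on $O(k+1)$ intervals, with $\lambda_s(\gamma)$ constant on each. The second condition involves only $t$. It holds on one interval, because the arc grows with $t$, and (Q3) finds that interval by binary search.

We obtain $\tilde O(n)$ disjoint rectangles of proper pairs. Use each as a shape with multiplicity $\lambda_s(\gamma)$. Split the rest of the grid into $\tilde O(n)$ rectangles and give them multiplicity $k+1$.

*Points of $X_2$.* Treat these symmetrically, using $T$.

*All other points.* Such a point $p$ lies outside $S_s\cup T_t$ on at most four rectangles of the grid. If all of $\Delta$ covers $p$, ignore it. If all of $\Delta$ misses $p$, use these rectangles as shapes. Otherwise $p$ is low, and we intersect its rectangles with
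$$\{(s,t):\ \Pi(s,t)=\emptyset,\ \text{or } x(s,t)\text{ is above the bottom side and misses }p\}.$$
This is a down-set. Indeed, if $x(s,t)$ is above the bottom side, then $\Pi(s,t)$ lies in the upward cone of half-angle $2\theta$ at $x(s,t)$. So $x(s,t)$ is the point of $\Pi(s,t)$ nearest to $p$. If it misses $p$, then so does every point of every smaller region $\Pi$.

A cell now lies in at most $k$ shapes exactly when it is proper and $(s,t,x(s,t))$ is a completion. The oracle is implemented by (Q2), orthogonal range counting and (Q1). Lemma 3.3 completes the proof. ∎

## 4 Disks with a Common Point

Suppose we know a point $z$ interior to all three disks of a solution. In polar coordinates around $z$, the boundary of their union is the upper envelope of at most three distinct functions, any two of which cross at most twice. No two disks alternate four times around this envelope, so at most one disk appears on it twice. Two of the disks therefore own at most one angular sector each. Every covered point in a sector lies in the disk that owns it.

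Sort $P\setminus\{z\}$ around $z$. Let $n$ now denote its size, and read indices modulo $n$. Guess the numbers $j_1,j_2$ of outliers in the two sectors. Let $[s,f(s))$ and $[t,g(t))$ be the longest intervals, of length at most $n$, that start at $s$ and $t$ and have cost at most $j_1$ and $j_2$. The functions $f,g$ are nondecreasing, and (Q4) computes them in $\tilde O(n)$ time. For some $s\le t\le s+n$, the points outside these two intervals have cost at most $k-j_1-j_2$.

If $f(s)\ge t$, we may replace $t$ by $f(s)$ without shrinking the union of the intervals. This leaves $n$ candidates, which we test with (Q4). The case $g(t)\ge s+n$ is symmetric. It remains to search the pairs with
$$f(s)<t\quad\text{and}\quad g(t)<s+n. \tag{3}$$

Build a complete binary tree on the indices. The pairs with $f(s)<t$ are the union, over its nodes, of the products
$$\{s: f(s)\text{ is in the left child}\}\times\{t: t\text{ is in the right child}\}.$$
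Decompose the second inequality in the same way and intersect the two decompositions. This writes (3) as a union of products of intervals.

Within one product, the sets $[s,f(s))$ and $[t,g(t))$ form disjoint tracks, and the points in neither form a range. For a fixed pair of tree depths, the $s$-intervals of the products are disjoint, and so are the $t$-intervals. Since $f$ and $g$ are monotone, the parameters $m$ of Lemma 3.1 sum to $O(n)$. There are $O(\log^2n)$ pairs of depths, so we conclude:

**Lemma 4.1.** *Given a point interior to all three disks of some solution, we can find a solution in $\tilde O(n)$ time.*

## 5 Approximately Known Disks

Let $A,B,C$ be the disks of a solution. Label their centers $a,b,c$ so that $|ab|\ge|ac|\ge|bc|$, and set
$$\delta=|bc|,\qquad \sigma=\min\Big\{1,\ \max\big\{\delta,\ \sqrt{\max(0,\,2-|ac|)}\big\}\Big\}.$$
The *scale* $\sigma$ is small when $B$ and $C$ nearly coincide and $A$ barely overlaps them, if at all. Call the triple *$K$-balanced* if $\sigma>0$ and $|ab|-|ac|\le K\delta\sigma$. By the triangle inequality, this holds whenever $\sigma\ge1/K$.

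***Frames.*** An *$\varepsilon$-frame* consists of:

* a number $\rho\in[\sigma,2\sigma]$;
* a coordinate system whose positive $x$-axis is within angle $\varepsilon\sigma$ of $b-a$;
* three axis-parallel rectangles $\Delta_A,\Delta_B,\Delta_C$ of width $\varepsilon\rho^2$ and height $\varepsilon\rho$, containing $a,b,c$ in their middle ninths.

We orient the $y$-axis so that $c$ is not below the line $ab$. If $a=b$, any line through $a$ may serve as the line $ab$.

Given a frame, delete every point that is covered from all of one rectangle. Also delete every point that is covered from nowhere in the three rectangles, and decrease $k$ accordingly. A remaining point is *open for* a disk $X$ if some position in $\Delta_X$ covers it. It is *shared* if it is open for at least two disks. The disk $X$ is *one-sided* if (1) holds, for some direction $d$, with $\Delta=\Delta_X$ and $F$ the set of shared points open for $X$.

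For a one-sided disk we apply Lemma 2.2, taking $Q$ to be the points open for that disk only. We get a track, one of whose sets includes every remaining point that the disk covers. The loss of this track is the number of outliers in $Q$. The sets $Q$ of different disks are disjoint, so no outlier is charged twice.

**Lemma 5.1.** *For every $K$ there is an $\varepsilon>0$ such that every $\varepsilon$-frame of a $K$-balanced solution satisfies one of the following.*

* *(a) Some point is interior to $D(x)$ for every $x$ in the three rectangles.*
* *(b) $A$ and $B$ are one-sided, and no point is open for both.*
* *(c) All three disks are one-sided.*
* *(d) $A$ and $B$ are one-sided, and their tracks satisfy (H1)–(H3) with $\Delta=\Delta_C$, $x_0=c$ and $\theta=\rho/20$.*

*Proof.* Suppose not, and take a sequence of counterexamples with $\varepsilon\to0$. Asymptotic notation refers to this sequence, and we pass to subsequences freely.

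For a disk $X$ with center $x$, let $\pi_X(p)=|px|^2-1$. Let $h(p)$ be the distance from $p$ to the line $ab$. By the dimensions of the rectangles, if $|px|=O(1)$, then moving $x$ within $\Delta_X$ changes $\pi_X(p)$ by
$$o\big(\sigma(\sigma+h(p))\big). \tag{4}$$
In particular, (4) bounds $|\pi_X(p)|$ when $p$ is open for $X$.

Let $r_0$ be the radius of the smallest disk containing $a,b,c$. Its center lies in the triangle $abc$, hence within $\delta$ of the line $ab$. If $1-r_0=\Omega(\sigma^2)$, this center satisfies (a), by (4). So we may assume
$$r_0\ge1-o(\sigma^2). \tag{5}$$
Measuring from the midpoint $m$ of $ab$ gives $r_0^2\le|ab|^2/4+\delta^2/2$. If $\delta=o(\sigma)$, then $|ac|\le2-\sigma^2$, and balance gives $|ab|\le2-\sigma^2+o(\sigma^2)$. This contradicts (5). Hence $\delta=\Omega(\sigma)$.

*Shared points.* We claim that $\pi_X(p)=o(\sigma^2)$ whenever $p$ is shared and open for $X$. This is clear if $\sigma=\Omega(1)$. If $\sigma\to0$, it suffices by (4) to show that $h(p)=O(\sigma)$.

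For disks $X,Y$ with centers $x,y$,
$$\pi_X(p)+\pi_Y(p)=2\big|p-\tfrac{x+y}2\big|^2+\tfrac12|xy|^2-2. \tag{6}$$
Since $|ab|\ge|ac|\ge2-\sigma^2$, (4) and (6) give $h(p)=O(\sigma)$ when $p$ is open for $A$ and another disk.

If $p$ is open for $B$ and $C$, its distance to the bisector of $bc$ is $|\pi_B(p)-\pi_C(p)|/(2\delta)=o(\sigma+h(p))$. This bisector passes within $\delta$ of $b$, and by balance it passes within $K\sigma|ab|$ of $a$. Again $h(p)=O(\sigma)$, and the claim follows.

Let $p$ be open for $X$ and $Y$. By the law of cosines, $\cos\angle pxy=|xy|/2+o(\sigma^2/|xy|)$. The function $\arccos$ is Lipschitz near $[0,1/2]$ and Hölder with exponent $1/2$ everywhere. Therefore
$$\angle pxy=\varphi_{XY}+o(\sigma),\qquad\text{where }\varphi_{XY}=\arccos\min\{1,|xy|/2\}\le\tfrac\pi2-\Omega(\sigma). \tag{7}$$
Moving $x$ within its rectangle changes the direction of $p-x$ by $o(\sigma)$.

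If no point is open for both $A$ and $B$, then (7) gives (b), with directions $c-a$ and $c-b$. So let $p$ be open for both. Then (6) gives $|ab|\le2+o(\sigma^2)$, and in particular $\delta=\Theta(\sigma)$. Let $\alpha\le\beta\le\gamma$ be the angles of the triangle at $a,b,c$. Three cases remain.

*Obtuse: $\gamma\ge\pi/2+\Omega(\sigma)$.* Here $r_0=|ab|/2$, so (5) and (6) give $|pm|=o(\sigma)$. The function $\pi_C-\pi_B$ is affine, with a gradient of length $2\delta$. Its value at $m$ is $|ac|\,\delta\cos\gamma=-\Omega(\sigma^2)$. Thus $\pi_C(p)=-\Omega(\sigma^2)$. By (4), all of $\Delta_C$ covers $p$, so $p$ was deleted. This is a contradiction.

*Acute: $\gamma\le\pi/2-\Omega(\sigma)$.* Here $r_0$ is the circumradius. If the side $xy$ is opposite the angle $\omega$, then $|xy|=2r_0\sin\omega$, and (5) gives $\varphi_{XY}\le\pi/2-\omega+o(\sigma)$. By (7), the shared points open for $B$ are seen from $\Delta_B$ within an angle of
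$$\beta+(\tfrac\pi2-\alpha)+(\tfrac\pi2-\gamma)+o(\sigma)=2\beta+o(\sigma)<\pi.$$
The same argument applies at $a$ and at $c$. So (c) holds.

*Nearly right: $\gamma=\pi/2+o(\sigma)$.* Here $r_0=|ab|/2+o(\sigma^2)$, so $|ab|=2+o(\sigma^2)$. The law of sines gives $\varphi_{AB}=o(\sigma)$, $\varphi_{AC}=\alpha+o(\sigma)$ and $\varphi_{BC}=\beta+o(\sigma)$. The law of cosines gives $2-|ac|\le\delta^2/2+o(\sigma^2)$. Hence $\sigma=\min\{1,\delta\}$, and $2\alpha\ge2\sin\alpha\ge\sigma-o(\sigma)$.

The shared points are seen from $\Delta_A$ within an angle of $2\alpha+o(\sigma)$, and from $\Delta_B$ within an angle of $2\beta+o(\sigma)=\pi-2\alpha+o(\sigma)$. So both disks are one-sided.

Now look from $\Delta_C$, ignoring angular errors of $o(\sigma)$. A point open for $A$ and $C$ lies directly to the left, or $2\alpha$ below the leftward direction. A point open for $B$ and $C$ lies directly to the right, or $2\beta$ below the rightward direction. The two downward directions coincide, and their elevation is $-2\alpha+o(\sigma)<-2\theta$. This gives (H2).

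Condition (H1) holds because directions vary by $o(\sigma)$. Condition (H3) holds because $\varepsilon\rho\tan\theta<\varepsilon\rho^2/3$. So (d) holds.

Every case contradicts the choice of the sequence. ∎

***Using a frame.*** The algorithm tries all four alternatives. For (a), it takes the center of the smallest disk enclosing the twelve corners and applies Lemma 4.1. For the others, it finds the directions $d$ by sorting the vectors from corners to shared points, and guesses the tracks. It then applies Lemma 3.1, 3.2 or 3.4, respectively.

**Lemma 5.2.** *Given an $\varepsilon$-frame of a $K$-balanced solution, with $\varepsilon$ as in Lemma 5.1, we can find a solution in $\tilde O(n)$ time.*

## 6 Two Nearly Concentric Disks

Fix $0<\eta<1/2$. Consider a solution in which every disk contains a point of $P$, and in which $\delta=0$ or $\delta\ge\eta$.

Greedily select a maximal set of points with pairwise distances greater than $2$. It has at most $k+3$ points, and each center is within distance $3$ of one of them. We can therefore guess all three centers to any constant accuracy in $O((k+3)^3)$ trials.

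Let $\sigma_0$ be a sufficiently small constant. If $\sigma\ge\sigma_0$, the solution is $(1/\sigma_0)$-balanced and constant accuracy suffices to guess a frame. Lemma 5.2 then applies. We now treat $\sigma<\sigma_0$. The constants in the geometric estimates below do not depend on $\sigma_0$.

***Placing the distant disk.*** Guess a disk $\Delta$ of radius $\sigma_0$ that contains $a$, and a point $z$ within $2\sigma_0$ of $b$ and $c$. Rotate the plane so that $z$ is directly below the center of $\Delta$. Let $F$ be the set of points of $P$ within $1+2\sigma_0$ of $z$, and let $Q=P\setminus F$. No point of $Q$ lies in $B\cup C$, and (1) holds with $d=(0,-1)$.

Let $o$ be the midpoint of $bc$. Among the positions in $\Delta$ that cover $(P\cap A)\setminus(B\cup C)$, move $a$ to the one nearest to $o$. We still have a solution. Exchange $b$ and $c$ if necessary, and recompute $\sigma$, which is now $O(\sqrt{\sigma_0})$.

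The new position is determined by $\Delta$ and a set $W$ of at most two points. Guess $R\in\mathcal R$ that contains $W$ and no outlier. Then $a\in\Phi:=\Delta\cap I(R\cap Q)$.

For $|\psi|\le\pi/2$, put $\nu(\psi)=(\sin\psi,-\cos\psi)$. Let $a(\psi)$ be the extreme point of $\Phi$ in direction $\nu(\psi)$, and let $\ell(\psi)$ be the line through $a(\psi)$ in that direction. Since $\Phi$ is an intersection of disks of radius at most $1$,
$$|a(\psi)-a(\psi')|\le|\psi-\psi'|. \tag{8}$$
A point $p\in F$ lies on exactly one of these lines, $\ell(\psi_p)$, the one that joins it to its nearest point in $\Phi$. For $\psi<\psi_p$, the point $p$ is to the right of $\ell(\psi)$ and $|p-a(\psi)|$ is nonincreasing. For $\psi>\psi_p$, it is to the left and the distance is nondecreasing.

By the optimality of $a$, we have $a=a(\psi_0)$ for a normal $\nu=\nu(\psi_0)$ that is a nonnegative combination of $o-a$ and the vectors $p-a$ with $p\in W\cap F\cap\partial A$. Let $\nu(\psi_1)$ be the direction of $o-a$. The directions of $b-a$ and $c-a$ are within angle $\sigma$ of $\nu(\psi_1)$. Every unit disk centered in $\Phi$ lies in the halfplane
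$$H=\{q:\langle q-a,\nu\rangle\le1\}.$$

***Two cases with disjoint tracks.*** Suppose first that $|\psi_0-\psi_1|>3\sigma$, say $\psi_0>\psi_1$. We show that $a$ can be computed.

Some $p\in R\cap F\cap\partial A$ has $p-a=\nu(\psi)$ with $\psi\ge\psi_0$. This vector is a nonnegative combination of $\nu$ and $(1,0)$. Thus every $y\in\Phi$ to the left of $a$ has $\langle y-a,p-a\rangle\le0$ and misses $p$. So $a$ is the leftmost front position that covers $p$.

Suppose that the leftmost front position covering some $q\in F$ is to the right of $a$. Then $q\notin A$, and $q$ lies in the quadrant of $H$ to the right of $\ell(\psi_0)$.

This quadrant avoids $B\cup C$. To see this, let $y\in\{b,c\}$. It lies to the left of $\ell(\psi_0)$, and the angle $\vartheta$ between $y-a$ and $\nu$ satisfies $2\sigma<\vartheta<\pi/2$. If $y\in H$, its distance from the quadrant is at least $\sqrt{|ay|^2-1}>1$. Otherwise the nearest point of the quadrant is its corner $a+\nu$. That distance also exceeds $1$, because $|ay|\ge2-\sigma^2>2\cos\vartheta$.

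Hence $q$ is an outlier and is not in $R$. So $a$ is the rightmost of the leftmost covering positions of the points of $R\cap F$, and we can compute it. In this case let $S$ be the track with the single set $P\cap A$.

Suppose next that $H$ avoids $B\setminus C$. In this case let $S=S(R,|Q\setminus A|)$, which includes the set $Q\cup(F\cap A)$. All points of $F$ that occur in $S$ lie in $H$.

In either case, let $N$ be the set of points that do not occur in $S$. It contains $(P\cap B)\setminus(A\cup C)$ and no point of $A$. As seen from $z$, the disk $B$ owns one sector of $B\cup C$, which we take to be empty if $b=c$. Every point of $N$ in this sector lies in $B$ or is an outlier. Guess the number $j$ of these outliers.

The complementary sector contains one of the four axis directions. Guess that direction and sort $N$ around $z$ starting from it. The longest intervals of cost at most $j$, one for each starting index, form a track $T$ disjoint from $S$. The center $c$ gives a completion of these tracks, so Lemma 3.1 finds a solution.

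***Finding a frame.*** In the remaining case, $|\psi_0-\psi_1|\le3\sigma$ and there is a point $q\in H\cap(B\setminus C)$. In particular $\sigma\ge\delta\ge\eta$.

Since $B$ meets $H$, we have $2-\sigma^2\le|ac|\le|ab|\le2+O(\sigma^2)$. Also $\langle b-q,\nu\rangle\ge1-O(\sigma^2)$ and $|bq|\le1$. So $q$ is within $O(\sigma)$ of $b-\nu$, and hence of the midpoint of $ab$.

The signed distance to the bisector of $bc$, taken positive on the side of $c$, is an affine function. It is negative at $q$ and equals $-\delta/2$ at $b$. Its value at $a$, which is $(|ab|^2-|ac|^2)/(2\delta)\ge0$, is therefore $O(\sigma)$. So the solution is $K$-balanced for an absolute constant $K$. Moreover, within $B\cup C$ the bisector stays within $O(\sigma)$ of $\ell(\psi_0)$.

It remains to locate the centers. Let $F^+(\psi)$ be the set of points of $F\setminus D(a(\psi))$ strictly to the right of $\ell(\psi)$, and let $F^-(\psi)$ be the rest of $F\setminus D(a(\psi))$. As $\psi$ increases, $F^+$ shrinks and $F^-$ grows. Each point has one threshold for each set, so both sets are ranges.

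Guess the numbers $j^\pm$ of outliers in $F^\pm(\psi_0)$, and use (Q4) to compute
$$\psi^+=\inf\{\psi:\operatorname{cost}F^+(\psi)\le j^+\},\qquad \psi^-=\sup\{\psi:\operatorname{cost}F^-(\psi)\le j^-\}.$$

For $p\in B\cup C$ and $\psi$ near $\psi_0$, the signed distance of $p$ to the right of $\ell(\psi)$ decreases at rate at least $\langle p-a(\psi),\nu(\psi)\rangle\ge1/2$. So for a large constant $K'$, every point of $B\cup C$ to the right of $\ell(\psi_0+K'\sigma)$ is on the right side of the bisector. All these points lie in one of the two disks. Therefore $\psi^+\le\psi_0+K'\sigma$. Symmetrically, $\psi^-\ge\psi_0-K'\sigma$.

If $\psi^+<\psi_0<\psi^-$, then
$$|Q\setminus D(a(\psi))|+\operatorname{cost}F^-(\psi)+\operatorname{cost}F^+(\psi)\le k$$
holds at $\psi=\psi_0$. We find a solution by testing the $O(n)$ combinatorially distinct values of $\psi$.

Otherwise one of $\psi^\pm$, call it $\psi^*$, is within $K'\sigma$ of $\psi_0$. By (8), $|a(\psi^*)-a|=O(\sigma)$, and
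$$0\le\langle a(\psi^*)-a,\nu(\psi^*)\rangle\le\langle a(\psi^*)-a,\nu(\psi^*)-\nu\rangle=O(\sigma^2).$$
The centers $b,c$ are at distance $2\pm O(\sigma^2)$ from $a$, in directions within $O(\sigma)$ of $\nu(\psi^*)$. So we know all three centers up to $O(\sigma^2)$ along $\nu(\psi^*)$ and up to $O(\sigma)$ across it. These bounds survive a rotation of the axes by $O(\sigma)$.

Guess a power of two $\rho\in[\sigma,2\sigma]$, for which there are $O(\log(1/\eta))$ choices. For each $\rho$, a constant number of choices of axes and rectangles includes an $\varepsilon$-frame. Lemma 5.2 now applies, and all cases are covered.

**Lemma 6.1.** *In $\tilde O(n\log(1/\eta))$ time we can find a solution, provided there is one in which every disk contains a point of $P$ and the two closest centers coincide or are at least $\eta$ apart.*

***Putting the pieces together.*** Let $P\subseteq\{-U,\dots,U\}^2$ with $U\ge2$, and let $r^*$ be the optimal radius. If $n\le k+3$, then $r^*=0$. Otherwise $1/2\le r^*\le2U$.

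The square of a half-distance or circumradius of input points is a rational number with denominator at most $64U^4$. Distinct such radii up to $2U$ therefore differ by more than some $\Lambda=U^{-O(1)}$. We test only dyadic radii whose denominator in lowest terms exceeds $8U^2$. After scaling, this ensures the general position assumed in Section 2.

To test a radius $r\le3U$, scale it to $1$ and apply Lemma 6.1 with $\eta=\Lambda/(12U)$. The test succeeds whenever $r\ge r^*+\Lambda/4$. To see this, take optimal centers whose disks each contain a point, and merge the two closest if they are less than $\eta r\le\Lambda/4$ apart.

A binary search with $O(\log U)$ tests thus finds a cover of radius less than $r^*+\Lambda$. Replace each disk by the smallest disk enclosing the points it covers. By the choice of $\Lambda$, the largest resulting radius is $r^*$.

**Theorem 6.2.** *For a set of $n$ points in $\{-U,\dots,U\}^2$ and an integer $k\ge0$, an optimal Euclidean $(3,k)$-center can be computed deterministically in $n\,((k+2)\log n)^{O(1)}\log^2U$ time.*

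## 7 The 4-Center Problem

In *Convolution-3SUM* we are given integers $\alpha_i,\beta_i,\gamma_i$ for $|i|\le n$, of magnitude at most $M=n^{O(1)}$. We must decide whether $\alpha_i+\beta_j+\gamma_h=0$ for some $i+j+h=0$. Its randomized complexity equals that of 3SUM up to a polylogarithmic factor [KPP16].

Put $G=10M$ and
$$x_i=\tfrac32Gi+\alpha_i,\qquad y_i=\tfrac32Gi+\beta_i,\qquad z_i=\tfrac32Gi+\gamma_i.$$
The instance is positive exactly when $x_i+y_j+z_h=0$ for some $i,j,h$.

***The configuration.*** Let $w=\sqrt{21}$. Take four disks of radius $5$ with centers
$$c_1=(-3,0),\quad c_2=(3,0),\quad c_3=(-5,3+w),\quad c_4=(5,3+w).$$
Each of the following five *junctions* lies on two of the circles and outside the other two disks.

| Junction $v$ | First, second disk | Weight $\omega_v$ | Designated values |
|---|---|---|---|
| $v_1=(0,4)$ | 1, 2 | $7$ | $x_i$ |
| $v_2=(0,-4)$ | 1, 2 | $25$ | $y_i$ |
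| $v_3=(-7,3)$ | 1, 3 | $24$ | $z_i$ |
| $v_4=(0,3+w)$ | 3, 4 | $48/5$ | $z_i-4G$ |
| $v_5=(7,3)$ | 4, 2 | $24$ | $z_i-3G$ |

Disks 3 and 4 also have a *pivot* at their top point, of weight $24w/5$. Every disk $i$ then has three weighted points $v$ on its boundary, and $\sum_v\omega_v(v-c_i)=0$. For disks 1 and 3 this reads
$$7(3,4)+25(3,-4)+24(-4,3)=0,\qquad 24(-2,-w)+\tfrac{48}5(5,0)+\tfrac{24w}5(0,5)=0.$$
The other two identities are mirror images.

***The point set.*** Assume $n$ is large. Let $\mu=(nG)^{-3}$ and $\zeta=K_1nG\mu$, and let $K_1\ll K_2$ be large constants. The input has three kinds of points.

*Rows.* At a junction $v$ with first disk $i$ and second disk $j$, let $e_v$ be the multiple of $c_j-c_i$ with $\omega_v\langle e_v,v-c_i\rangle=1$. Then $\omega_v\langle e_v,v-c_j\rangle=-1$. Place the points $v+\mu te_v$, where $t$ takes the values $u$ and $u+G$ for every designated value $u$. Extend this list at both ends, in steps of $G/2$, out to $\pm K_2nG$. Consecutive values differ by at most $G$, with equality exactly when the smaller one is designated.

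*Pivots.* Include the pivot of disk 4. Include the pivot $v$ of disk 3, moved up by $\mu G/\omega_v$.

*Anchors.* On circle 1 take the points at angles $60^\circ,180^\circ,240^\circ,270^\circ$. On circle 3 take $c_3+(\pm3,4)$, $c_3+(-3,-4)$ and $c_3+(4,3)$. Take their mirror images on circles 2 and 4. Each of these points lies outside the other three disks. Move each toward its center by a fraction $\zeta$ of the radius.

Round all coordinates to multiples of $\mu^2$. We ask whether four disks of radius $r=5+\mu/10^4$ cover these $O(n)$ points.

***The anchors fix the disks.*** Consider such a cover. We name anchors by their approximate coordinates. The four anchors $(\mp5.5,-4.33)$ and $(\mp8,11.58)$ are pairwise more than $10.1$ apart. They lie in different disks, which we number $1,\dots,4$ accordingly.

The anchor $(-0.5,4.33)$ is more than $10.1$ from the last three of these, so it lies in disk 1. Disk 1 thus contains a nearly antipodal pair, and its center is $c_1+o(1)$. The same holds for disk 2.

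The anchor $(-8,3.58)$ is now outside disks 1 and 2, and it is too far from $(8,11.58)$ to be in disk 4. So it lies in disk 3. Symmetrically, $(8,3.58)$ lies in disk 4. This forces $(-2,11.58)$ into disk 3 and $(2,11.58)$ into disk 4. So these two disks also contain nearly antipodal pairs.

All four centers therefore have the form $c_i+\xi_i$ with $\xi_i=o(1)$, and each disk contains all of its own anchors. The anchor directions positively span the plane, so $|\xi_i|=O(\zeta)$.

***The rows encode the equation.*** Define the *load* of disk $i$ at one of its weighted points $v$ as $L=\omega_v\langle\xi_i,v-c_i\rangle/\mu$. The three loads of a disk sum to zero. Conversely, any three numbers with sum zero are the loads of some displacement.

Expanding squared distances gives the following conditions for coverage:

* the first disk of a row covers the point with value $t$ when $t\le L$;
* the second disk covers it when $-t\le L$;
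* disks 3 and 4 cover their pivots when $5G\le L$ and $0\le L$, respectively.

Quadratic terms and rounding perturb these inequalities by $O(n^2G^2\mu)=o(1)$. The excess $r-5$ relaxes each of them by an amount between $0.003$ and $0.013$. So each inequality is sufficient for coverage, and necessary up to an additive $0.1$.

Suppose a cover exists. Its loads are $O(K_1nG)$. Hence the first point of each row is covered only by the first disk, and the last point only by the second. Row $l$ therefore has consecutive values $t_l^-<t_l^+$ covered by its first and second disk, respectively. Add the three inequalities of each disk. By integrality,
$$t_1^-+t_2^-+t_3^-\le0,\qquad -t_1^+-t_2^+-t_5^+\le0,\qquad -t_3^++t_4^-+5G\le0,\qquad -t_4^++t_5^-\le0. \tag{9}$$
Their sum says $\sum_l(t_l^+-t_l^-)\ge5G$. So all five gaps equal $G$, every $t_l^-$ is designated, and all inequalities in (9) are tight. The first one gives $x_i+y_j+z_h=0$.

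Conversely, suppose $x_i+y_j+z_h=0$. Take
$$(t_1^-,\dots,t_5^-)=(x_i,\ y_j,\ z_h,\ z_h-4G,\ z_h-3G),\qquad t_l^+=t_l^-+G.$$
Then (9) holds with equality. The terms of (9), together with load $0$ at the pivot of disk 4, are the loads of displacements of size $O(nG\mu)$. The displaced disks cover the rows and the pivots. They also cover the anchors if $K_1$ is large enough.

Scaling by $\mu^{-2}$ makes the coordinates integers of magnitude $n^{O(1)}$. For $p>4$, add $p-4$ points far from each other and from the construction.

**Theorem 7.1.** *For every fixed $p\ge4$, Convolution-3SUM of size $n$ reduces in near-linear time to the planar Euclidean $p$-center problem on $O(n)$ points with integer coordinates of magnitude $n^{O(1)}$. Hence an $n^{1+o(1)}$-time algorithm for the latter problem gives a randomized $n^{1+o(1)}$-time algorithm for 3SUM on polynomially bounded integers.*
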